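# Equilibria in stochastic games with setwise continuous transitions, with and without constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$-player stochastic games with an arbitrary measurable state space, compact action sets, and discounted or uniformly summable total rewards. The rewards, and the probability of each measurable set of next states, are continuous in the actions. We prove that a subgame-perfect equilibrium exists. This removes the norm-continuity hypothesis from the theorem of Mertens and Parthasarathy. We also prove that an exact constrained Nash equilibrium exists when the players face finitely many expectation constraints satisfying Slater's condition. Neither result assumes a transition density, atomless transitions, additivity or public randomization.

## 1. Introduction

This paper settles two existence problems for nonzero-sum stochastic games with a general state space.

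**Games without constraints.** Mertens and Parthasarathy [MP] proved in 1987 that discounted stochastic games have subgame-perfect equilibria. They describe their hypotheses as minimal, "except for the rather strong assumption that the transition probabilities are norm-continuous functions of the actions". The later proofs and extensions of Solan [So], Maitra and Sudderth [MS] and Levy [L] keep this assumption.

The standard hypothesis for one player, and for zero-sum games, is the weaker *setwise* continuity. Under it, the general nonzero-sum results give finite-horizon or approximate equilibria [R, SAY]. Harris, Reny and Robson [HRR] and He and Sun [HS] allow weakly continuous transitions. They then need continuity in the state, together with public randomization or atomless transitions. For data that are only measurable in the state, [HS] uses densities that are continuous in the actions, which again gives norm continuity.

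**Games with constraints.** Here each player maximizes one expected total subject to lower bounds on others. Equilibria exist for finite and countable state spaces [AS, AH, JN1]. For general state spaces, the best results assume a norm-continuous transition density with respect to one fixed measure.

- Dufour and Prieto-Rumeau obtain stationary equilibria when rewards and transitions are additive across players [DP1]. They also treat absorbing games, under an extra continuity hypothesis that replaces additivity [DP2].
- Without such structure, Jaśkiewicz and Nowak [JN2] obtain weak correlated equilibria, and approximate equilibria that may violate the constraints. They leave open even the existence of an $\varepsilon$-equilibrium that satisfies the constraints.

Stationary equilibria need not exist, with or without constraints [LM, JN2].

**What is new.** Theorem 1 gives subgame-perfect equilibria under setwise continuity. Theorem 2 gives exact constrained Nash equilibria under setwise continuity and Slater's condition. To my knowledge, Theorem 2 is new even for discounted games with finite action sets and a transition density. Section 8 shows that neither setwise continuity nor the strictness in Slater's condition can be dropped.

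**Method.** The starting point is the work of Dufour and Genadot [DG] on constrained total-reward problems with one controller. They observe, extending an argument of Nowak [N2], that a reference measure need not be assumed. Setwise continuity produces one, namely $\sum_k 2^{-k}q(\cdot\,|x,a^k)$ for a dense sequence of actions $a^k$. They also use multipliers to reduce the constrained problem to an unconstrained one.

We carry both steps over to games. The atoms of the reference measure form one countable set that contains the atoms for every action profile. On that set, a single subsequence of approximate continuation payoffs converges. Off it, Lyapunov's theorem gives convexity. Together these facts replace norm continuity (Lemma 6). The multipliers are selected by a fixed point in the approximating games.

We also use promised continuation payoffs from [MP], limits of approximate equilibria from [So], and countable approximations from [N1]. The correction on null sets in Lemma 7 is due to Simon and Zame [SZ], and was used for dynamic games in [HRR, HS].

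## 2. Model and results

A correspondence $F$ into a metric space is *measurable* if $\{x:F(x)\cap U\neq\emptyset\}$ is measurable for every open $U$. Spaces of measures carry the weak topology, and $\mathcal P(Z)$ denotes the probability measures on $Z$.

The game has the following data.

- The state space $(X,\mathcal X)$ is any measurable space.
- Player $i\in\{1,\dots,N\}$ has a compact metric space $A_i$ and a measurable correspondence $x\mapsto A_i(x)\subset A_i$ with nonempty compact values. Put $A=\prod_iA_i$, $A(x)=\prod_iA_i(x)$ and $K=\{(x,a):a\in A(x)\}$.
- The transition law $q(\cdot\,|x,a)$ is a probability kernel from $K$ to $X$. Write $qf(x,a)=\int f(x')\,q(dx'|x,a)$.
- A measurable function $r:K\to\mathbb R^d$ lists all one-step rewards and constraint functions.

Let $\Delta(x)=\prod_i\mathcal P(A_i(x))$, and identify its elements with product measures. For a function $u$ on $A(x)$, write $u(\alpha)=\int u\,d\alpha$. Write $u(b,\alpha_{-i})$ when player $i$ uses the pure action $b$ instead of $\alpha_i$.

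A strategy of player $i$ assigns measurably to each history $h_t=(x_0,a_0,\dots,x_t)\in K^t\times X$ an element of $\mathcal P(A_i(x_t))$. It is *stationary* if this element is a function of $x_t$ alone. Players randomize independently. A profile $\sigma$ and an initial state $x$ define an expectation $E_x^\sigma$. Put $r_t=r(x_t,a_t)$.

We assume the following throughout.

**(S)** For every $x\in X$ and $B\in\mathcal X$, the functions $r(x,\cdot)$ and $q(B|x,\cdot)$ are continuous on $A(x)$.

**(U)** For every $x\in X$,
$$\delta_n(x):=\sup_\sigma E_x^\sigma\Big[\sum_{t<n}(|r_t|-n)^++\sum_{t\ge n}|r_t|\Big]\longrightarrow0 .$$

Every discounted game with bounded rewards fits (U). Add an absorbing state with zero rewards, entered with probability $1-\beta$ at each step, where $\beta$ is the discount factor. Then $\delta_n\le\beta^n\|r\|_\infty/(1-\beta)$ for $n\ge\|r\|_\infty$. Condition (U) also covers bounded rewards that vanish after an absorption time which is uniformly integrable over profiles.

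Define
$$V(x)=\sup_\sigma E_x^\sigma\sum_t|r_t|,\qquad J(x,\sigma)=E_x^\sigma\sum_tr_t\in\mathbb R^d .$$
Lemma 4 shows that $V$ is finite and measurable. Fix an initial law $\nu$ with $\int V\,d\nu<\infty$, and put $J(\nu,\sigma)=\int J(x,\sigma)\,\nu(dx)$. Every Dirac measure qualifies, and so does every $\nu$ in the bounded discounted case.

For $p\in K^t$, let $\sigma^p$ be the continuation profile $h\mapsto\sigma(p,h)$. Given weights $\lambda=(\lambda_1,\dots,\lambda_N)\in(\mathbb R^d)^N$, call $\sigma$ *$\lambda$-subgame perfect* if
$$\lambda_i\cdot J(x,\tau_i,\sigma^p_{-i})\le\lambda_i\cdot J(x,\sigma^p)$$
for all $t\ge0$, $p\in K^t$, $x\in X$, players $i$ and strategies $\tau_i$. When $d=N$ and $\lambda_i$ is the $i$-th unit vector, this is ordinary subgame perfection.

**Theorem 1.** *Let $d=N$, and let player $i$ maximize $J_i$. Under (S) and (U), the game has a subgame-perfect equilibrium.*

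For constrained games, index the coordinates of $\mathbb R^d$ by pairs $(i,j)$ with $0\le j\le m_i$. Fix real thresholds $\theta_{ij}$ for $j\ge1$. A strategy $\tau_i$ is *feasible against* $\sigma_{-i}$ if $J_{ij}(\nu,\tau_i,\sigma_{-i})\ge\theta_{ij}$ for all $j\ge1$. A profile $\sigma$ is a *constrained Nash equilibrium* if each $\sigma_i$ is feasible against $\sigma_{-i}$ and maximizes $J_{i0}(\nu,\cdot,\sigma_{-i})$ among such strategies.

As in [DP1, JN2], Slater's condition is required only against stationary opponents.

**(Sl)** For each $i$ and each stationary $\varphi_{-i}$, some strategy $\tau_i$ satisfies $J_{ij}(\nu,\tau_i,\varphi_{-i})>\theta_{ij}$ for all $j\ge1$.

**Theorem 2.** *Under (S), (U) and (Sl), the game has a constrained Nash equilibrium.*

Both theorems follow from a statement in which the weights may depend on the outcome.

**Theorem 3.** *Assume (S) and (U). Let $L\subset(\mathbb R^d)^N$ be nonempty, compact and convex. Let $\Lambda:\mathbb R^d\rightrightarrows L$ have a closed graph and nonempty convex values. Then there are $\lambda\in L$ and a $\lambda$-subgame-perfect profile $\sigma$ such that $\lambda\in\Lambda(J(\nu,\sigma))$.*

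Theorem 1 is the case where $L$ is a single point. In all three theorems, the equilibrium depends on the history only through the date, the current state and one vector in $\mathbb R^d$.

## 3. Preliminaries

We use two standard facts on correspondences with nonempty compact values in a Polish space [AB, Chapter 18].

**(T1)** A measurable correspondence has a measurable graph. It also has a sequence of measurable selections that is dense in each value. If a real function is measurable on the graph and continuous on each value, then its maximum is measurable and is attained by a measurable selection.

Fix such dense selections $(\xi_{ik})_{k\ge1}$ of $A_i(\cdot)$. Their rational mixtures show that $x\mapsto\mathcal P(A_i(x))$ is also measurable.

**(T2)** Let $\phi_n$ be measurable maps into a Polish space, with $\{\phi_n(\omega):n\geq 1\}$ relatively compact for each $\omega$. The set of cluster points of $(\phi_n(\omega))_n$ is a measurable correspondence with nonempty compact values. Indeed, its distance from a point $z$ is $\liminf_n\operatorname{dist}(z,\phi_n(\omega))$.

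Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$, and let $Y=\mathbb B^{\mathbb N}$, a compact metrizable space. For $y=(y_n)\in Y$, let $\operatorname{Cl}(y)$ be the set of cluster points of $y$. For a finite Borel measure $\kappa$ on $Y$, put
$$M(\kappa)=\Big\{\int s\,d\kappa:\ s\text{ is Borel and }s(y)\in\operatorname{Cl}(y)\text{ for all }y\Big\}.$$

The next two published theorems hold for any bounded measurable correspondence from a standard Borel space to the nonempty compact subsets of $\mathbb R^d$. We state them for $\operatorname{Cl}$.

**(T3)** (Lyapunov, Richter, Aumann; see [Au].) If $\kappa$ is atomless, then $M(\kappa)$ is compact and convex. Its support function is
$$e\mapsto\int\max_{z\in\operatorname{Cl}(y)}e\cdot z\;\kappa(dy)=\int\limsup_n e\cdot y_n\;\kappa(dy).$$

**(T4)** (Mertens [M].) The set $\{(\kappa,z):\kappa\ne0,\ z\in M(\kappa)\}$ is Borel. There is a Borel function $\Psi$, defined for such $(\kappa,z)$ and all $y\in Y$, with
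$$\Psi(\kappa,z,y)\in\operatorname{Cl}(y),\qquad\int\Psi(\kappa,z,y)\,\kappa(dy)=z .$$
This is Mertens's measurable "measurable choice" theorem for the identity kernel on $\mathcal P(Y)$, rescaled by the total mass. It allows atoms.

For measurable $f\ge0$, put $Qf(x)=\sup_{a\in A(x)}qf(x,a)$.

**Lemma 4.**

(a) *$V$ is finite and measurable, $|r|+qV\le V$ on $K$, and $Q^nV\to0$ pointwise.*

(b) *If $f$ is measurable and $|f|\le c(1+V)$ for a constant $c$, then $qf(x,\cdot)$ is continuous.*

(c) *Let $e\in\mathbb R^d$, and let $W_t$ be measurable real functions of $h_t$ with $|W_t|\le cV(x_t)$. If $E_x^\sigma[e\cdot r_t+W_{t+1}\mid h_t]\le W_t$ for all $t$, then $e\cdot J(x,\sigma)\le W_0(x)$. The same holds with both inequalities reversed.*

*Proof.* For bounded $f$, (b) follows from (S) by uniform approximation with simple functions. Hence $Qf=\sup_kQ(f\wedge k)$ is measurable for every measurable $f\ge0$, by (T1).

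Let $g=(g_t)_{t\ge0}$ be nonnegative measurable functions on $K$ that are continuous in $a$. Put $g'=(g_{t+1})_{t\ge0}$ and $S_g(x)=\sup_\sigma E_x^\sigma\sum_tg_t(x_t,a_t)$. Then $S_g$ is measurable and
$$S_g(x)=\sup_{a\in A(x)}\,[g_0+qS_{g'}](x,a).\tag{1}$$
For the truncations $(g_t\wedge k)1_{\{t<k\}}$, this is backward induction using (T1). The general case follows by monotone convergence.

Taking $g_t=|r|$ shows that $V$ is measurable and $|r|+qV\le V$. Taking $g_t=|r|1_{\{t\ge n\}}$ gives $Q^nV=S_g\le\delta_n$. Also $V\le n^2+\delta_n$, so $V$ is finite. This proves (a).

The sequence $g$ that defines $\delta_n$ satisfies $g'\ge g$, so (1) gives $Q\delta_n\le\delta_n$. Therefore
$$Q\big((V-n^2)^+\big)\le\delta_n\to0 .$$
Truncating a real $f$ at $\pm c(1+n^2)$ changes it by at most $c(V-n^2)^+$. Thus $qf(x,\cdot)$ is a uniform limit of continuous functions, which proves (b).

For (c), iteration gives $E_x^\sigma[\sum_{t<n}e\cdot r_t+W_n]\le W_0(x)$. Let $n\to\infty$, using $E_x^\sigma|W_n|\le cQ^nV(x)\to0$. ∎

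## 4. Approximate equilibria with consistent weights

Let $L$ and $\Lambda$ be as in Theorem 3. Let $r^n$ be the radial projection of $r$ onto the ball of radius $n$.

**Lemma 5.** *For each $n\ge1$ there are $\lambda^n\in L$, $z^n\in\mathbb R^d$ and measurable maps $x\mapsto\alpha^n_t(x)\in\Delta(x)$, $t<n$, with the following properties. Put $v^n_t=0$ for $t\ge n$, and for $t<n$ put*
$$u^n_t=r^n+qv^n_{t+1},\qquad v^n_t(x)=u^n_t(x,\alpha^n_t(x)).\tag{2}$$
*Then $|v^n_t|\le V$. For all $t<n$, $x$, $i$ and $b\in A_i(x)$,*
$$\lambda^n_i\cdot u^n_t(x,b,\alpha^n_{t,-i}(x))\le\lambda^n_i\cdot v^n_t(x)+1/n.\tag{3}$$
*Moreover,*
$$\lambda^n\in\Lambda(z^n),\qquad\Big|z^n-\int v^n_0\,d\nu\Big|\le1/n.\tag{4}$$

*Proof.* The bound $|v^n_t|\le V$ follows from (2) and Lemma 4(a). Fix $n$ and $\eta>0$. For $\mathbf j=(j_1,\dots,j_N)$, write $\xi_{\mathbf j}=(\xi_{1j_1},\dots,\xi_{Nj_N})$.

*Step 1: partitions.* We construct countable measurable partitions $\mathcal C_t$ of $X$ backwards from $\mathcal C_n=\{X\}$. Given $\mathcal C_{t+1}$, put
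$$R_t(x,a)=\big(r^n(x,a),\ (q(C|x,a))_{C\in\mathcal C_{t+1}}\big)\in\mathbb R^d\times\ell^1(\mathcal C_{t+1}).$$
Give this separable space the sum norm. The map $R_t$ is measurable. By (S) and Scheffé's lemma, $R_t(x,\cdot)$ is norm continuous.

Let $k(x)$ be the least $k$ such that
$$\min_{j\le k}\ \max_{a_{-i}}\ \|R_t(x,b,a_{-i})-R_t(x,\xi_{ij}(x),a_{-i})\|\le\eta\quad\text{for all }i\text{ and }b\in A_i(x).\tag{5}$$
It is finite by uniform continuity. It is measurable because $b$ and $a_{-i}$ may be restricted to the dense selections.

By separability, there is a countable measurable partition $\mathcal C_t$ such that $k(x)$ is a constant $k_C$ on each cell $C$, and
$$\|R_t(x,\xi_{\mathbf j}(x))-R_t(x',\xi_{\mathbf j}(x'))\|\le\eta\quad\text{for }x,x'\in C,\ \mathbf j\in\{1,\dots,k_C\}^N.\tag{6}$$
Choose a point $x_C$ in each cell.

*Step 2: a fixed point.* Let $\mu$ be a family of probability vectors $\mu_{t,C,i}$ on $\{1,\dots,k_C\}$, indexed by $t<n$, $C\in\mathcal C_t$ and $i$. For $x\in C\in\mathcal C_t$, let $\alpha_{t,i}(x)$ play $\xi_{ij}(x)$ with probability $\mu_{t,C,i}(j)$. Define $\hat v_n=0$ and
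$$\hat u_t=r^n+q\hat v_{t+1},\qquad\hat v_t(x)=\hat u_t(x_C,\alpha_t(x_C))\quad(x\in C\in\mathcal C_t).$$
Then $|\hat v_t|\le n^2$. By backward induction and dominated convergence, each $\hat u_t(x,a)$ and $\hat v_t(x)$ is continuous in $\mu$ for the product topology. So is $z(\mu)=\int\hat v_0\,d\nu$.

Map $(\lambda,\mu)$ to the set of pairs $(\lambda',\mu')$ such that $\lambda'\in\Lambda(z(\mu))$ and each $\mu'_{t,C,i}$ is carried by the maximizers of
$$j\mapsto\lambda_i\cdot\hat u_t(x_C,\xi_{ij}(x_C),\alpha_{t,-i}(x_C)),\qquad j\le k_C .$$
This correspondence has a closed graph and nonempty convex values. Its domain is the product of $L$ and countably many simplices. The Kakutani–Fan–Glicksberg theorem gives a fixed point $(\lambda,\mu)$. Set $\lambda^n=\lambda$, $z^n=z(\mu)$ and $\alpha^n_t=\alpha_t$.

*Step 3: the errors.* The vector $\hat u_t(x,a)$ is the image of $R_t(x,a)$ under a linear map of norm at most $n^2$. So (6) gives
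$$\|v^n_t-\hat v_t\|_\infty\le n^2\eta+\|v^n_{t+1}-\hat v_{t+1}\|_\infty .$$
Hence $\|v^n_t-\hat v_t\|_\infty$ and $\|u^n_t-\hat u_t\|_\infty$ are at most $n^3\eta$.

Let $c$ bound all $|\lambda_i|$ on $L$. By (5), (6) and the fixed-point property,
$$\lambda_i\cdot\hat u_t(x,b,\alpha_{t,-i}(x))\le\lambda_i\cdot\hat v_t(x)+2cn^2\eta .$$
For $\eta$ small enough, (3) and (4) follow. ∎

## 5. A Fatou lemma for setwise continuous families

The next lemma replaces norm continuity. The sets $M(\kappa_a)$ need not be convex, and the functions $a\mapsto\int y_n\,\kappa_a(dy)$ need not be equicontinuous.

**Lemma 6.** *Let $A'$ be a compact metric space. Let $(\kappa_a)_{a\in A'}$ be finite Borel measures on $Y$ such that $a\mapsto\kappa_a(B)$ is continuous for every Borel set $B$. Let $\alpha^n\in\mathcal P(A')$, and let $\gamma^n$ be the image of $\alpha^n$ under*
$$a\mapsto\Big(a,\int y_n\,\kappa_a(dy)\Big)\in A'\times\mathbb R^d .$$
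*Suppose $\gamma^n\to\gamma$ along an infinite set of indices $\mathcal I$. Let $\alpha$ be the first marginal of $\gamma$, and let $g(a)$ be the conditional mean of the second coordinate given $a$. Then $g(a)\in M(\kappa_a)$ for $\alpha$-almost every $a$.*

*Proof.* The masses $\kappa_a(Y)$ are bounded, by continuity. Following [DG], take a dense sequence $(a^k)$ in $A'$ and put
$$P=\sum_k2^{-k}\kappa_{a^k}.$$
If $P(B)=0$, then the continuous function $a\mapsto\kappa_a(B)$ vanishes on a dense set. Hence $\kappa_a\ll P$ for every $a$.

Let $D$ be the countable set of atoms of $P$. For every $a$, the restriction $\kappa'_a$ of $\kappa_a$ to $Y\setminus D$ is atomless. By a diagonal argument, shrink $\mathcal I$ so that for each $y\in D$ the sequence $y_n$ converges along $\mathcal I$, say to $s(y)\in\operatorname{Cl}(y)$. This does not change $\gamma$. Define
$$F(a)=\sum_{y\in D}\kappa_a(\{y\})\,s(y)+M(\kappa'_a)\ \subset\ M(\kappa_a).$$
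By (T3), $F(a)$ is compact and convex. Its support function is $e\mapsto\int H_e\,d\kappa_a$, where $H_e(y)=e\cdot s(y)$ on $D$ and $H_e(y)=\limsup_ne\cdot y_n$ off $D$.

Fix $e\in\mathbb Q^d$ and put $H_{e,m}(y)=\sup\{e\cdot y_n:n\in\mathcal I,\ n\ge m\}$. This function is bounded and Borel, so $a\mapsto\int H_{e,m}\,d\kappa_a$ is continuous. Therefore the set
$$\Big\{(a,z):e\cdot z\le\int H_{e,m}\,d\kappa_a\Big\}$$
is closed. It carries $\gamma^n$ for all $n\in\mathcal I$ with $n\ge m$, so it carries $\gamma$.

As $m\to\infty$, $H_{e,m}$ decreases to a function that is at most $H_e$. Thus, $\gamma$-almost surely, $e\cdot z\le\int H_e\,d\kappa_a$ for every rational $e$. Taking conditional means, for $\alpha$-almost every $a$ we have $e\cdot g(a)\le\int H_e\,d\kappa_a$ for every rational $e$. Hence $g(a)\in F(a)\subset M(\kappa_a)$. ∎

When $A'$ is a single point, the lemma reduces to the classical Fatou lemma in several dimensions:
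$$\int y_n\,\kappa(dy)\to z\quad\Longrightarrow\quad z\in M(\kappa).\tag{7}$$

## 6. Proof of Theorems 3 and 1

Take the objects of Lemma 5. By (4), $|z^n|\le1+\int V\,d\nu$. Pass to a subsequence and relabel, so that $\lambda^n\to\lambda$ and $z^n\to z^*$. Relations (2)–(4) still hold for $t<n$, and $r^n(x,\cdot)=r(x,\cdot)$ once $n\ge V(x)$. Since $\Lambda$ has a closed graph,
$$\lambda\in\Lambda(z^*),\qquad\int v^n_0\,d\nu\to z^*.\tag{8}$$

Let $G_t(x)$ be the set of cluster points of $(v^n_t(x))_n$. By (T1) and (T2), $G_t$ has a measurable graph. Every $w\in G_t(x)$ satisfies $|w|\le V(x)$.

We now show that each such $w$ is an exact equilibrium payoff of a one-stage game with continuation payoffs in $G_{t+1}$.

**Lemma 7.** *For each $t$ there are measurable maps*
$$\alpha_t(x,w)\in\Delta(x),\qquad f_t(x,w,a,x')\in G_{t+1}(x'),$$
*defined for $x,x'\in X$, $w\in G_t(x)$ and $a\in A(x)$, with the following property. For each $(x,w)$, put $\alpha=\alpha_t(x,w)$ and*
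$$u(a)=r(x,a)+\int f_t(x,w,a,x')\,q(dx'|x,a).$$
*Then*
$$u(\alpha)=w,\qquad\lambda_i\cdot u(b,\alpha_{-i})\le\lambda_i\cdot w\quad\text{for all }i\text{ and }b\in A_i(x).\tag{9}$$

*Proof. Step 1: transfer to $Y$.* Put $\rho=1+V$ and $\iota(x')=(v^n_{t+1}(x')/\rho(x'))_n\in Y$. Define
$$\kappa_{x,a}(B)=\int1_B(\iota(x'))\,\rho(x')\,q(dx'|x,a).$$
This measure depends measurably on $(x,a)$, and its mass lies in $[1,\rho(x)]$. By Lemma 4(b), $\kappa_{x,a}(B)$ is continuous in $a$. Moreover,
$$\int y_n\,\kappa_{x,a}(dy)=qv^n_{t+1}(x,a),\qquad G_{t+1}(x')=\rho(x')\operatorname{Cl}(\iota(x')).\tag{10}$$

By (T1), choose a Borel selection $p_i$ of $\operatorname{Cl}$ that minimizes $z\mapsto\lambda_i\cdot z$. Put
$$\pi_i(x,a)=\int p_i\,d\kappa_{x,a}\in M(\kappa_{x,a}).$$
This continuation will be used to punish player $i$.

*Step 2: a measurable limit.* For $n>t$, let $\gamma^n(x)$ be the image of $\alpha^n_t(x)$ under $a\mapsto(a,qv^n_{t+1}(x,a))$. It is measurable in $x$ and is carried by the compact set $A(x)\times V(x)\mathbb B$.

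For $w\in G_t(x)$, define measurable indices by $n_0=t$ and
$$n_k(x,w)=\min\{n>n_{k-1}(x,w):|v^n_t(x)-w|<1/k\}.$$
Apply (T2) and (T1) in the Polish space $\mathcal P(A\times\mathbb R^d)$. They give a measurable choice $\gamma(x,w)$ of a cluster point of $(\gamma^{n_k(x,w)}(x))_k$. Thus, for each $(x,w)$, there is an infinite set $\mathcal I$ along which
$$\gamma^n(x)\to\gamma(x,w),\qquad v^n_t(x)\to w .$$
No measurability of $\mathcal I$ is needed.

Let $\alpha_t(x,w)$ be the first marginal of $\gamma(x,w)$. It is a weak limit of product measures on $A(x)$, so it belongs to $\Delta(x)$.

Let $g(x,w,a)$ be the conditional mean of the second coordinate under $\gamma(x,w)$. It has a jointly measurable version. To obtain one, take refining finite partitions of $A$ that generate its Borel sets, and form the elementary conditional means. Take their limit where it exists, and $0$ elsewhere. The martingale convergence theorem shows that this is a version for every $(x,w)$.

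By Lemma 6 and (10), $g(x,w,a)\in M(\kappa_{x,a})$ for $\alpha_t(x,w)$-almost every $a$. The set of $(x,w,a)$ where this fails is measurable by (T4). Replace $g$ by $\pi_1$ on that set. Now $g(x,w,a)\in M(\kappa_{x,a})$ everywhere, and $g$ is still a version of the conditional mean.

*Step 3: limits of the equilibrium conditions.* Fix $(x,w)$ and suppress it from the notation. Put $\bar u=r+g$. Limits in $n$ are taken along $\mathcal I$.

For large $n$, (2) reads $v^n_t(x)=\int(r(a)+z)\,\gamma^n(da,dz)$. Therefore
$$\bar u(\alpha)=w.\tag{11}$$

Let $\phi\ge0$ be continuous on $A_i$. Multiply (3) by $\phi(b)$ and integrate against $\alpha^n_{t,i}(x)$. For large $n$ this gives
$$\int\phi(a_i)\,\lambda^n_i\cdot\big(r(a)+z-v^n_t(x)\big)\,\gamma^n(da,dz)\le\|\phi\|_\infty/n .$$
In the limit, $\int\phi(a_i)\,\lambda_i\cdot(\bar u(a)-w)\,\alpha(da)\le0$. Since $\alpha$ is a product and $\phi$ is arbitrary, the set
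$$E_i=\{b\in A_i(x):\lambda_i\cdot\bar u(b,\alpha_{-i})>\lambda_i\cdot w\}$$
satisfies
$$\alpha_i(E_i)=0.\tag{12}$$

Next put $H_m(y)=\inf_{n\ge m}\lambda^n_i\cdot y_n$, where the infimum runs over all integers $n\ge m$. These functions are uniformly bounded and increase to $\liminf_n\lambda_i\cdot y_n=\lambda_i\cdot p_i(y)$. For $b\in A_i(x)$ and large $n\ge m$, (3) and (10) give
$$\int\Big[\lambda^n_i\cdot r(b,a_{-i})+\int H_m\,d\kappa_{x,(b,a_{-i})}\Big]\,\alpha^n_{t,-i}(x)(da_{-i})\le\lambda^n_i\cdot v^n_t(x)+1/n .$$
The inner integral is continuous in $a_{-i}$ and does not depend on $n$. So we may let $n\to\infty$. Then let $m\to\infty$, using bounded convergence. This yields
$$\lambda_i\cdot(r+\pi_i)(b,\alpha_{-i})\le\lambda_i\cdot w\quad\text{for every }b\in A_i(x).\tag{13}$$

*Step 4: correction on null sets.* Put $g^*(a)=g(a)$ if $a_i\notin E_i$ for all $i$. Otherwise put $g^*(a)=\pi_i(a)$, where $i$ is the least index with $a_i\in E_i$. Then $g^*(a)\in M(\kappa_{x,a})$ for every $a$. The quantity $\bar u(b,\alpha_{-i})$ is measurable in $(x,w,b)$, so $g^*$ is measurable in $(x,w,a)$.

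Put $u=r+g^*$. By (12), $u=\bar u$ almost surely under $\alpha$. So $u(\alpha)=w$ by (11).

Fix $i$ and $b\in A_i(x)$. By (12), $\alpha_{-i}$-almost surely $a_j\notin E_j$ for all $j\ne i$. There are two cases.

- If $b\notin E_i$, then $u(b,\alpha_{-i})=\bar u(b,\alpha_{-i})$. The inequality in (9) holds by the definition of $E_i$.
- If $b\in E_i$, then $u(b,\alpha_{-i})=(r+\pi_i)(b,\alpha_{-i})$. The inequality in (9) is (13).

*Step 5: the continuation payoffs.* Define
$$f_t(x,w,a,x')=\rho(x')\,\Psi\big(\kappa_{x,a},\,g^*(x,w,a),\,\iota(x')\big).$$
By (T4) and (10), this map is measurable and takes values in $G_{t+1}(x')$. Its integral against $q(dx'|x,a)$ is $g^*(x,w,a)$. So the function $u$ of Step 4 is the one in the statement. ∎

We can now build the equilibrium. Put $\iota_0(x)=(v^n_0(x)/\rho(x))_n$, and let $\kappa$ be the image of the finite measure $\rho(x)\nu(dx)$ under $\iota_0$. By (7) and (8), $z^*\in M(\kappa)$. Put
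$$w_0(x)=\rho(x)\,\Psi(\kappa,z^*,\iota_0(x)).$$
Then $w_0(x)\in G_0(x)$ for every $x$, and $\int w_0\,d\nu=z^*$.

Along every history, define
$$w_0=w_0(x_0),\qquad w_{t+1}=f_t(x_t,w_t,a_t,x_{t+1}),\qquad\sigma(h_t)=\alpha_t(x_t,w_t).$$
Then $w_t$ is a measurable function of $h_t$. At every history, $w_t\in G_t(x_t)$, and so $|w_t|\le V(x_t)$. In particular, $\sigma$ is a strategy profile.

Consider the game that starts after any history $h_t=(p,x)$. The equality in (9) and Lemma 4(c) give
$$J(x,\sigma^p)=w_t(h_t).$$
The inequality in (9) holds at every later history and for every action of player $i$. So Lemma 4(c) also gives
$$\lambda_i\cdot J(x,\tau_i,\sigma^p_{-i})\le\lambda_i\cdot w_t(h_t)$$
for every strategy $\tau_i$.

Thus $\sigma$ is $\lambda$-subgame perfect. Finally, $J(\nu,\sigma)=\int w_0\,d\nu=z^*$, and $\lambda\in\Lambda(z^*)$ by (8). This proves Theorem 3, and with it Theorem 1. ∎

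## 7. Proof of Theorem 2

The next lemma lets us use (Sl) against opponents who are not stationary.

**Lemma 8.** *Fix a player $i$ and $e\in\mathbb R^d$ with $|e|\le1$. There is a stationary $\varphi_{-i}$ such that, for every $\sigma_{-i}$,*
$$\sup_{\tau_i}e\cdot J(\nu,\tau_i,\varphi_{-i})\le\sup_{\tau_i}e\cdot J(\nu,\tau_i,\sigma_{-i}).$$

*Proof.* For measurable $W$ with $|W|\le V$, put
$$TW(x)=\min_{\alpha_{-i}}\ \max_{b\in A_i(x)}\ (e\cdot r+qW)(x,b,\alpha_{-i}),$$
where $\alpha_{-i}$ ranges over $\prod_{j\ne i}\mathcal P(A_j(x))$. By Lemma 4 and (T1), $TW$ is well defined and measurable, and $|TW|\le V$. Also $|TW-TW'|\le Q|W-W'|$.

Hence $|T^{n+k}0-T^n0|\le Q^nV$. So $T^n0$ converges pointwise to a measurable $W$ with $|W-T^n0|\le Q^nV$. Then $|TW-T^{n+1}0|\le Q^{n+1}V$, which gives $TW=W$.

Let $\varphi_{-i}(x)$ be a measurable minimizer in $TW(x)$. By Lemma 4(c), $e\cdot J(x,\tau_i,\varphi_{-i})\le W(x)$ for every $\tau_i$.

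Given $\sigma_{-i}$, let $\tau_i(h_t)$ be a measurable maximizer of $b\mapsto(e\cdot r+qW)(x_t,b,\sigma_{-i}(h_t))$. The maximum is at least $W(x_t)$. By Lemma 4(c), $e\cdot J(x,\tau_i,\sigma_{-i})\ge W(x)$. Integrating both bounds against $\nu$ proves the lemma. ∎

Let $L_i\subset\mathbb R^d$ be the simplex of probability vectors on the coordinates $(i,0),\dots,(i,m_i)$. Write $\lambda_{ij}$ for these coordinates of $\lambda_i\in L_i$. Define the slacks
$$s_{i0}(z)=0,\qquad s_{ij}(z)=z_{ij}-\theta_{ij}\quad(j\ge1),$$
and put
$$\Lambda_i(z)=\operatorname*{arg\,min}_{\lambda_i\in L_i}\ \sum_{j=0}^{m_i}\lambda_{ij}s_{ij}(z).$$

Theorem 3 applies to $L=\prod_iL_i$ and $\Lambda=\prod_i\Lambda_i$. Let $(\lambda,\sigma)$ be the resulting pair, and put $z=J(\nu,\sigma)$. Fix $i$. Integrating the equilibrium inequality against $\nu$ gives
$$\lambda_i\cdot J(\nu,\tau_i,\sigma_{-i})\le\lambda_i\cdot z\quad\text{for all }\tau_i.\tag{14}$$
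Since $\lambda_i\in\Lambda_i(z)$,
$$\sum_j\lambda_{ij}s_{ij}(z)=\min_js_{ij}(z)\le0.\tag{15}$$

Suppose that $\lambda_{i0}=0$. Then (15) gives $\lambda_i\cdot z\le\sum_{j\ge1}\lambda_{ij}\theta_{ij}$. On the other hand, (14), Lemma 8 with $e=\lambda_i$, and (Sl) give
$$\lambda_i\cdot z\ \ge\ \sup_{\tau_i}\lambda_i\cdot J(\nu,\tau_i,\varphi_{-i})\ >\ \sum_{j\ge1}\lambda_{ij}\theta_{ij}.$$
This is a contradiction, so $\lambda_{i0}>0$.

It follows that the minimum in (15) is attained at $j=0$, and so equals $0$. Hence $z_{ij}\ge\theta_{ij}$ for all $j\ge1$, which says that $\sigma_i$ is feasible. Also $\sum_{j\ge1}\lambda_{ij}(z_{ij}-\theta_{ij})=0$.

Let $\tau_i$ be feasible against $\sigma_{-i}$, and put $z'=J(\nu,\tau_i,\sigma_{-i})$. By feasibility and (14),
$$\lambda_{i0}z'_{i0}\ \le\ \lambda_i\cdot z'-\sum_{j\ge1}\lambda_{ij}\theta_{ij}\ \le\ \lambda_i\cdot z-\sum_{j\ge1}\lambda_{ij}\theta_{ij}\ =\ \lambda_{i0}z_{i0}.$$
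Thus $z'_{i0}\le z_{i0}$, and $\sigma$ is a constrained Nash equilibrium. ∎

## 8. The hypotheses

**Setwise continuity is strictly weaker than norm continuity.** Take $X=[0,2\pi]$ and the actions $\{0\}\cup\{1/k:k\ge1\}$. Let the next state be uniform when $a=0$, and let it have density $(1+\sin(x'/a))/2\pi$ otherwise. The Riemann–Lebesgue lemma gives setwise continuity. But each density with $a\ne0$ is at $L^1$-distance $2/\pi$ from the uniform one.

The example also shows the obstacle that Lemma 6 overcomes. For continuation payoffs $v^n(x')=\sin nx'$, we have $qv^n(a)=\frac12\,1_{\{a=1/n\}}$. Each of these functions has maximum $1/2$, while their pointwise limit is $0$.

**Setwise continuity is necessary, already for one player.** Suppose that $g(a)=q(B|x,a)$ is discontinuous at $a^*$ for some $x$ and $B$. We construct a two-stage problem with these transitions, and with bounded rewards continuous in the action, that has no optimal strategy from $x$.

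Replacing $B$ by its complement if needed, assume that $g(a^*)<c:=\limsup_{a\to a^*}g(a)$. Put $\omega(s)=\sup\{g(a):\operatorname{dist}(a,a^*)\le s\}$. Define $\phi(a^*)=c$ and
$$\phi(a)=s+\frac1s\int_s^{2s}\omega(s')\,ds'\qquad\text{when }s=\operatorname{dist}(a,a^*)>0 .$$
Then $\phi$ is continuous, $\phi>g$ everywhere, and $\sup(g-\phi)=0$. Pay $-\phi(a_0)$ at stage $0$ and $1_B(x_1)$ at stage $1$. Every strategy earns a negative amount, while the supremum is $0$.

**Strictness in Slater's condition cannot be dropped, even for $\varepsilon$-equilibria.** Two players choose $a_1,a_2\in\{0,1\}$ once, and then the game is absorbed. Let $p_i$ be the probability that $a_i=1$. Player 1 maximizes $E[a_1]$ subject to $E[-a_1a_2]\ge0$. Player 2 has reward $0$ and the constraints $E[a_1-a_2]\ge0$ and $E[a_2-a_1]\ge0$.

Each player always has a feasible reply, namely $p_1=0$ and $p_2=p_1$ respectively. A profile that is feasible for both has $p_1=p_2$ and $p_1p_2=0$, so $p_1=p_2=0$. There, player 1 can feasibly switch to $p_1=1$ and gain $1$. So no feasible $\varepsilon$-equilibrium exists for $\varepsilon<1$.

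This completes the answer to the question left open in [JN2]. Under their non-strict feasibility assumption, feasible $\varepsilon$-equilibria can fail to exist. Under Slater's condition, Theorem 2 provides them with $\varepsilon=0$.

**Condition (U) cannot be replaced by boundedness of $V$.** Let a single player in state $k\ge1$ either stop and receive $1-1/k$, or move to $k+1$ and receive nothing. Then $V\le1$, but no strategy is optimal.
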